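\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[On the Lipschitz distortion of complex analytic sets]
{On the growth of the Lipschitz distortion of complex analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

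\keywords{Lipschitz regularity at infinity, distortion, quasi-isometry, analytic sets}
\subjclass[2020]{32S50; 32C25; 51F30}

\begin{abstract}
Let $X\subset\C^n$ be a closed analytic set of pure dimension $d$, and let $D_X(R)$ be the least distortion with which the part of $X$ in the ball of radius $R$ embeds in $\R^{2d}$, distances smaller than $1$ being ignored. We prove that $X$ is a finite union of parallel affine subspaces as soon as $D_X(R)$ grows more slowly than an explicit power of $\log R$. For curves it is enough that $D_X(R)=o(\sqrt{\log R})$, and for algebraic sets of degree $m$ and any dimension it is enough that $D_X(R)=o(R^{1/m})$. Both of these conditions are optimal. In every dimension there is a transcendental set with $D_X(R)=O(\sqrt{\log R})$.
\end{abstract}

\maketitle

\section{Introduction}
A germ of complex analytic set which is bi-Lipschitz homeomorphic to a Euclidean germ is smooth \cite{BFLS,S16}. Fernandes and Sampaio \cite{FS20} found the global counterpart of this fact: a pure dimensional algebraic subset of $\C^n$ which is Lipschitz regular at infinity, that is, bi-Lipschitz homeomorphic to a Euclidean space outside compact sets, is an affine subspace. Sampaio extended their theorem in two ways. In \cite{S23} he proved it for closed analytic sets. In \cite{S24} he showed, for algebraic sets, that it suffices to have $\alpha$-H\"older regularity at infinity for every $\alpha<1$. For germs, one exponent close to $1$, depending on the germ in an unspecified way, is enough \cite[Theorem 6.2]{HNNV}, and an explicit exponent is known for germs of curves \cite[Theorem B]{BR}. A related rigidity theorem, where the word distortion refers instead to the ratio of inner to outer distance, appears in \cite{FS26}.

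In this paper we ask how fast the bi-Lipschitz constant may grow with the radius $R$ before rigidity is lost. We allow a different map for each $R$, and these maps need not be continuous or onto. For algebraic sets of degree $m$ the answer is exactly $R^{1/m}$, in every dimension. For analytic curves it is exactly $\sqrt{\log R}$. For analytic sets of dimension $d\geq2$ we show that rigidity holds at the rate $(\log R)^\gamma$ for all $\gamma<1/(4d-2)$ and fails for $\gamma=1/2$; we have not been able to close this last gap. The proofs rest on random linear projections and on an integer attached to a coarse chart, which are the subjects of Sections \ref{projections} and \ref{charts}. The main point is that a set of slow volume growth is almost invariant under multiplication by $e^{i\vartheta}$ on long ranges of scales, where its sheets can be counted by means of an equivariant sphere. In the algebraic case we follow, quantitatively, the plan of \cite{FS20}: the tangent cone is linear by Prill's argument \cite{P}, and then two sheets cannot be joined by a short path. The idea of transferring only the connectivity of the link to the tangent cone comes from \cite{FS23,S24,HNNV}.

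Two consequences may be worth recording. The only closed analytic sets of pure dimension $d$ which embed quasi-isometrically in $\R^{2d}$ are the finite unions of parallel affine subspaces. Also, the theorem of \cite{S24} quoted above holds with an explicit exponent depending only on the degree, whereas it is false for transcendental sets, even under log-Lipschitz regularity.

\section{Preliminaries}\label{preliminaries}
All distances are Euclidean. We write $B_r$ and $S_r$ for the open ball and the sphere of radius $r$ about the origin of the space at hand, and we identify $\C^d$ with $\R^{2d}$. Throughout the paper, $X$ is a nonempty closed complex analytic subset of $\C^n$ of pure dimension $d\geq1$.

\begin{definition}
The {\bf distortion} $D_X(R)$ is the infimum of the numbers $D\geq1$ for which there is a map $\phi\colon X\cap\overline B_R\to\R^{2d}$ such that
\begin{equation}\label{distortion}
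\|x-x'\|\leq\|\phi(x)-\phi(x')\|\leq D\|x-x'\|
\end{equation}
whenever $\|x-x'\|\geq1$. We say that $X$ is {\bf flat} if it is a finite union of parallel $d$-dimensional complex affine subspaces.
\end{definition}

The function $D_X$ is finite and nondecreasing. A connected flat set is an affine subspace.

\begin{remark}\label{rescale}
Fix a compact set $K$ and $r_0>0$. Suppose that for all large $R$ some map on $(X\cap\overline B_R)\setminus K$ satisfies (\ref{distortion}), with $D=D(R)$, whenever $\|x-x'\|\geq r_0$. Collapsing $X\cap K$ to a fixed point of $X\setminus K$ multiplies all sufficiently large distances by factors in $[\frac12,\frac32]$. Hence $D_{X/r_1}(R)\leq3D(r_1R)$ for some $r_1>0$ and all large $R$. Thus compact sets and the choice of the threshold $1$ play no role in the theorems below. Neither do translations, since $D_{X-p}(R)\leq D_X(R+\|p\|)$.
\end{remark}

\begin{example}
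A flat set is quasi-isometric to $\R^{2d}$. The analytic set $\C^d\times\Z\subset\C^{d+1}$ is not flat, although it embeds isometrically in $\R^{2d+1}$. So the dimension of the target cannot be increased.
\end{example}

We can now state our results.

\begin{theorem}\label{main theorem}
Suppose that, as $R\to\infty$,
$$
D_X(R)=o\big(\sqrt{\log R}\big)\ \mbox{ if } d=1,\qquad
D_X(R)=o\bigg(\Big(\frac{\log R}{\log\log R}\Big)^{\frac1{4d-2}}\bigg)\ \mbox{ if } d\geq2 .
$$
Then $X$ is flat.
\end{theorem}

\begin{theorem}\label{algebraic}
If $X$ is algebraic of degree $m$ and is not flat, then
$$\liminf_{R\to\infty}R^{-1/m}D_X(R)>0 .$$
\end{theorem}

\begin{theorem}\label{sharp}
For all $d\geq1$ and $m\geq2$ there are closed complex submanifolds $Y,Z\subset\C^{d+2}$, homeomorphic to $\C^d$, such that
\begin{enumerate}
\item[1)] $Y$ is algebraic of degree $m$ and $D_Y(R)=O(R^{1/m})$;
\item[2)] $Z$ is not algebraic and $D_Z(R)=O(\sqrt{\log R})$.
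\end{enumerate}
In each case a single homeomorphism onto $\C^d$ has this distortion on all balls and at all distances.
\end{theorem}

These theorems are proved in Section \ref{main}. The case of bounded distortion already contains the theorems on Lipschitz regularity at infinity of \cite{FS20,S23}.

\begin{corollary}
The set $X$ embeds quasi-isometrically in $\R^{2d}$ if and only if it is flat. In particular, if $X$ is Lipschitz regular at infinity, then it is an affine subspace.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{main theorem} and Remark \ref{rescale}. In the second, the model is $\R^{2d}$ by invariance of dimension, so $X$ is flat. It has only one component because the complement of a compact subset of $\R^{2d}$ has only one unbounded component.
\end{proof}

\section{Linear projections}\label{projections}
From now on we assume that $0\in X$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$, which may change from line to line.

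We first recall some classical facts. For a regular point $x\neq0$ of $X$, write $x=x^\top+x^\perp$ with $x^\top\in T_xX$ and $x^\perp\perp T_xX$. Put
$$\nu(x)=\|x^\perp\|/\|x\|,\qquad \theta(r)=r^{-2d}\,\HH^{2d}(X\cap B_r).$$
The unit vector $x^\top/\|x^\top\|$ (or any unit vector of $T_xX$, if $x^\top=0$) is within $2\nu(x)$ of $x/\|x\|$.

\begin{lemma}[{see \cite{Ch}, \cite[\S17]{Si} and \cite{B,St}}]\label{classical}\
\begin{enumerate}
\item[1)] {\rm (Lelong)} A ball of radius $r$ centred on $X$ meets $X$ in a set of $\HH^{2d}$-measure at least $\pi^dr^{2d}/d!$.
\item[2)] {\rm (Monotonicity)} $\theta(b)-\theta(a)=\int_{X\cap(B_b\setminus B_a)}\nu(x)^2\|x\|^{-2d}\,d\HH^{2d}$ for $0<a<b$.
\item[3)] {\rm (Stoll--Bishop)} If $\theta$ is bounded, then $X$ is algebraic.
\end{enumerate}
\end{lemma}

The fundamental class of $X$ (see \cite{BH}) defines an integer $\deg(h,U,w)$ for each bounded open subset $U$ of $X$, continuous map $h\colon\overline U\to\R^{2d}$ and point $w\notin h(\partial U)$. Like the Brouwer degree, it is locally constant in $w$, it is invariant under excision and under homotopies avoiding $w$ on $\partial U$, and it vanishes if $w\notin h(U)$. If $g$ maps $(\overline U,\partial U)$ to $(\overline B_s,S_s)$, $h$ maps $\overline B_s$ to $\R^{2d}$ and $w\notin h(S_s)$, then
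\begin{equation}\label{product}
\deg(h\circ g,U,w)=\deg(g,U,0)\deg(h,B_s,w).
\end{equation}
If $h$ is holomorphic, then $U\cap h^{-1}(w)$ is finite and $\deg(h,U,w)$ counts its points with positive multiplicities.

Let $A$ be uniformly distributed in the set of complex linear maps $\C^n\to\C^d$ of operator norm at most $1$. Its law is invariant under the unitary group of $\C^n$, and its first column has bounded density. Hence, for $z\neq0$, $w\in\C^d$ and $\delta>0$,
\begin{equation}\label{small ball}
\Prob\big(\|Az\|\leq\delta\|z\|\big)\leq C\delta^{2d},\qquad
\E\,\|Az-w\|^{1-2d}\leq C\|z\|^{1-2d}.
\end{equation}
The letter $A$ always denotes a map of this set, random or not.

\begin{lemma}\label{volume}
Let $\mathcal G$ be a Borel set of pairs $(A,w)$ such that $\Prob((A,Ax)\in\mathcal G)\geq\frac12$ for each $x\in X\cap B_r$. Then
$$\theta(r)\leq C\sup_w\E\big[{\bf 1}_{\mathcal G}(A,w)\,\#(X\cap B_r\cap A^{-1}(w))\big].$$
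\end{lemma}
\begin{proof}
The Jacobian $\Jac(A|_{T_xX})$ is almost surely positive, and its law does not depend on $x$. So its integral over any event of probability at least $\frac12$ is at least $c$. By Fubini's theorem and the area formula,
\begin{align*}
c\,\HH^{2d}(X\cap B_r)&\leq\E\int_{X\cap B_r}{\bf 1}_{\mathcal G}(A,Ax)\Jac(A|_{T_xX})\,d\HH^{2d}\\
&=\int_{\|w\|<r}\E\big[{\bf 1}_{\mathcal G}(A,w)\,\#(X\cap B_r\cap A^{-1}(w))\big]\,dw.\qedhere
\end{align*}
\end{proof}

\begin{definition}
Let $0<\delta\leq1$ and $0<a<b\leq\infty$. We say that $A$ is {\bf $\delta$-transverse on $[a,b]$} if $\|Ax\|\geq\delta\|x\|$ for all $x\in X$ with $a\leq\|x\|\leq b$. Its {\bf number of sheets} is then $m=\deg(A,X\cap B_a,0)\geq1$.
\end{definition}

\begin{lemma}\label{bad}
The probability that $A$ is not $\delta$-transverse on $[e^i,e^{i+1}]$ is at most
$$C\big(\delta^2\theta(e^{i+2})+\theta(e^{i+2})-\theta(e^{i-1})\big).$$
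\end{lemma}
\begin{proof}
By rescaling, we may take $i=0$. Put $\Gamma x=(x,Ax/\delta)\in\C^{n+d}$ and $X'=X\cap(B_{e^2}\setminus B_{1/e})$. Suppose that $x_0\in X$, $1\leq\|x_0\|\leq e$ and $\|Ax_0\|<\delta\|x_0\|$. If $x\in X$ and $\|\Gamma x-\Gamma x_0\|<\frac12$, then $x\in X'$ and $\|Ax\|\leq7\delta\|x\|$. So Lelong's inequality for the analytic set $\Gamma(X)$ gives
\begin{equation}\label{graph}
c\leq\int_{X'}{\bf 1}_{\{\|Ax\|\leq7\delta\|x\|\}}\Jac(\Gamma|_{T_xX})\,d\HH^{2d}.
\end{equation}
Choose a unitary basis $v_1,\dots,v_d$ of $T_xX$ with $v_1$ within $2\nu(x)$ of $x/\|x\|$. If $\|Ax\|\leq7\delta\|x\|$, then $\|Av_1\|\leq7\delta+2\nu(x)$ and, by Hadamard's inequality,
$$\Jac(\Gamma|_{T_xX})\leq\prod_k\|\Gamma v_k\|^2\leq C\delta^{-2d}\big(\delta^2+\nu(x)^2\big).$$
By (\ref{small ball}), the expectation of the right side of (\ref{graph}) is at most $C\int_{X'}(\delta^2+\nu^2)$. We conclude by Markov's inequality and the monotonicity formula.
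\end{proof}

Let $A$ be $\delta$-transverse on $[a,b]$ with $m$ sheets. Then $A$ maps $X\cap B_b\cap A^{-1}(B_{\delta b})$ properly to $B_{\delta b}$, as a ramified cover. The fibre over $w$ consists of $m$ points $x_1(w),\dots,x_m(w)$, listed with multiplicity, and $\|x_k(w)\|\leq\max\{a,\|w\|/\delta\}$. For each linear form $\ell$ of norm $1$ on $\C^n$, the canonical function
$$P_\ell(z)=\prod_{k=1}^m\ell\big(z-x_k(Az)\big)$$
is holomorphic on $B_{\delta b}$ and vanishes on $X\cap B_{\delta b}$ (see \cite[\S4]{Ch}). We have
\begin{equation}\label{canonical}
|P_\ell(z)|\leq\Big(\frac{2\max\{a,\|z\|\}}{\delta}\Big)^m,\qquad
\dist(z,X)\leq C\sup_\ell|P_\ell(z)|^{1/m}.
\end{equation}
The first inequality is immediate. The second holds because the mean of $\log|\ell(v)|$ over all $\ell$ differs from $\log\|v\|$ by a constant depending only on $n$.

\begin{proposition}\label{invariance}
Let $A$ be $\delta$-transverse on $[a,b]$ with $m$ sheets, where $b<\infty$. If $x\in X$, $2a\leq\|x\|\leq\delta b/2$ and $|\lambda|=1$, then
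$$\dist(\lambda x,X)\leq\frac{C\|x\|}{\delta}\Big(\frac{a}{\|x\|}+\frac{\|x\|}{\delta b}\Big)^{1/m}.$$
\end{proposition}
\begin{proof}
Put $p=a/\|x\|$, $p'=\|x\|/(\delta b)$ and $M=(2\|x\|/\delta)^m$. The function $\varphi(\lambda)=\lambda^{-m}P_\ell(\lambda x)$ is holomorphic and bounded by $M$ on $p<|\lambda|<1/p'$. Its Laurent coefficients satisfy $|c_{-k}|\leq Mp^k$ and $|c_k|\leq M(p')^k$ for $k\geq1$, so $|\varphi-c_0|\leq2M(p+p')$ on the unit circle. Since $\varphi(1)=0$, we get $|\varphi|\leq4M(p+p')$ there. Now apply (\ref{canonical}).
\end{proof}

The last result of this section will be needed for Theorem \ref{algebraic}. If $X$ is algebraic, its tangent cone at infinity $C_\infty(X)$ is the set of limits of sequences $x_k/t_k$ with $x_k\in X$ and $t_k\to+\infty$. It is the cone over the part at infinity of the projective closure of $X$, hence an algebraic cone of pure dimension $d$ (see \cite{S23}). Any $A$ with $\ker A\cap C_\infty(X)=\{0\}$ is $\delta$-transverse on some $[a,\infty]$, for some $\delta$, and has $\deg X$ sheets \cite[p.~126]{Ch}.

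\begin{corollary}\label{cone}
If $X$ is algebraic of degree $m$, then $\dist(v,X)=O\big((1+\|v\|)^{1-1/m}\big)$ for $v\in C_\infty(X)$.
\end{corollary}
\begin{proof}
Take $A$ as above. By (\ref{canonical}), the $P_\ell$ are polynomials of degree at most $m$ with uniformly bounded coefficients. They vanish on $X$, so their homogeneous parts of degree $m$ vanish on $C_\infty(X)$. Thus $|P_\ell(v)|=O((1+\|v\|)^{m-1})$ on this cone, and we apply (\ref{canonical}) again.
\end{proof}

\section{Coarse charts}\label{charts}
We denote composition by juxtaposition.

\begin{definition}
Let $D\geq1$ and $R>4D$. An {\bf $(R,D)$-chart} is a pair formed by a $1$-Lipschitz map $f\colon\R^{2d}\to\C^n$ and a $D$-Lipschitz map $g\colon\C^n\to\R^{2d}$, with $f(0)=0$ and $g(0)=0$, such that $\|fg(x)-x\|\leq2D$ for all $x\in X\cap\overline B_R$.
\end{definition}

Such a chart exists if $D_X(R)<D<R/4$. Indeed, take $\phi$ as in (\ref{distortion}) with $\phi(0)=0$, restrict it to a maximal $1$-separated subset of $X\cap\overline B_R$ containing $0$, and extend this restriction and its inverse by Kirszbraun's theorem \cite[2.10.43]{F}.

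Fix a chart. Comparing $z$ with a nearest point of $X$, we see that
\begin{equation}\label{near}
\|fg(z)-z\|\leq2D\big(1+\dist(z,X)\big)\quad\mbox{for }\|z\|\leq R/2 .
\end{equation}
Also $\|fg(z)\|\leq\|g(z)\|\leq D\|z\|$, and so $\|g(x)\|\geq\|x\|-2D$ on $X\cap\overline B_R$. Let $\Omega$ be the component of $\R^{2d}\setminus g(X\cap S_R)$ containing $0$; it contains $\overline B_{R/2}$. We call
$$j=\deg(g,X\cap B_R,0)$$
the {\bf index} of the chart. For $0<s\leq R/2$, put $U_s=\{x\in X\cap B_R:\|g(x)\|<s\}$. Then
$$X\cap B_{s/D}\subset U_s\subset B_{s+2D},\qquad g(\partial U_s)\subset S_s,\qquad\deg(g,U_s,0)=j.$$
We say that a pair $(A,w)$ is {\bf $s$-good} if $\|Ax-w\|>2D$ for all $x\in\partial U_s$.

\begin{lemma}\label{count}\
\begin{enumerate}
\item[1)] If $(A,w)$ is $s$-good and $w\notin Af(S_s)$, then
$$\deg(A,U_s,w)=j\deg(Af,B_s,w).$$
\item[2)] If some pair $(A,0)$ is $s$-good, then $j\neq0$.
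\item[3)] If $j\neq0$, then each $y\in\Omega$ equals $g(x)$ for some $x\in X\cap B_R$. This point satisfies $\|f(y)-x\|\leq2D$ and $\|y\|/D\leq\|x\|\leq\|y\|+2D$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The linear homotopy from $A$ to $Afg$ avoids $w$ on $\partial U_s$, and (\ref{product}) applies.

2) As $0\in U_s$, we have $\deg(A,U_s,w)\geq1$ for $w=0$, hence for all small $w$. The set $Af(S_s)$ has measure zero, so 1) applies to some such $w$.

3) The degree $\deg(g,X\cap B_R,y)$ equals $j$ throughout $\Omega$. The inequalities were noted above.
\end{proof}

\begin{proposition}\label{density}
There is $C_0=C_0(n)$ such that every $(R,D)$-chart with $R\geq C_0D^{4d}$ has $j\neq0$ and
$$\theta\big(R/(4D)\big)\leq C|j|D^{2d-1}.$$
Moreover, with probability at least $0.8$, the map $A$ has at most $C|j|D^{2d-1}$ zeros in $X\cap B_{R/(4D)}$, counted with multiplicity.
\end{proposition}
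\begin{proof}
Put $s=R/2$ and $r=s/(2D)$. Cover $S_s$ by at most $Cs^{2d-1}$ sets of diameter $1$. Their preimages in $\partial U_s$ under $g$ have diameter at most $5D$; choose a point $z_k$ in each nonempty one. Let $x\in X\cap B_r$, so that $\|z_k-x\|\geq r$. If $(A,Ax)$ is not $s$-good, then $\|A(z_k-x)\|\leq7D$ for some $k$. By (\ref{small ball}), this has probability at most
$$Cs^{2d-1}(D/r)^{2d}\leq CD^{4d}/R\leq0.1,$$
provided that $C_0$ is large. Taking $x=0$, we get $j\neq0$. By Lemma \ref{count}, $\|f\|\geq s/D-2D\geq r$ on $S_s$. Hence, by (\ref{small ball}),
$$I(A,w)=\int_{S_s}\|Af(y)-w\|^{1-2d}\,d\HH^{2d-1}(y)\quad\mbox{satisfies}\quad\E\,I(A,w)\leq CD^{2d-1}$$
for every $w$. If $w\in Af(S_s)$, then $I(A,w)=\infty$, because $Af$ is Lipschitz. Otherwise, the area formula for the map $(Af-w)/\|Af-w\|$ gives $|\deg(Af,B_s,w)|\leq CI(A,w)$. In both cases
$$\deg(A,U_s,w)\leq C|j|\,I(A,w)\quad\mbox{if $(A,w)$ is $s$-good.}$$
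The bound on $\theta(r)$ follows from Lemma \ref{volume}, applied to the set of $s$-good pairs. The last assertion follows from Markov's inequality with $w=0$.
\end{proof}

\begin{lemma}\label{divides}
Let $(f,g)$ be an $(R,D)$-chart of index $j$, and let $(f',g')$ be an $(R',D')$-chart of index $j'\neq0$. If $R'\geq R>8D(D')^2$, then $j'$ divides $j$.
\end{lemma}
\begin{proof}
Let $s=R/2$, and let $U'$ be the set $U_s$ of the second chart, so that $\overline{U'}\subset B_R$. On $(X\cap\overline B_R)\setminus U'$ we have
$$\|g\|\geq s/D'-2D>2DD'\geq\|gf'g'-g\| .$$
Hence $j=\deg(g,U',0)=\deg(gf'g',U',0)$. Since $j'\neq0$, we have $g'(\overline{U'})=\overline B_s$ and so $g'(\partial U')=S_s$. Thus $0\notin gf'(S_s)$, and (\ref{product}) gives $j=j'\deg(gf',B_s,0)$.
\end{proof}

We close this section with the criterion that takes the place of the tangent cone in the proof of Theorem \ref{main theorem}. Let $\mathbb S^{2k-1}$ be the unit sphere of $\C^k$. A continuous map $\sigma\colon\mathbb S^{2k-1}\to\C^n$ is {\bf equivariant} if $\sigma(\lambda z)=\lambda\sigma(z)$ whenever $|\lambda|=1$.

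\begin{proposition}\label{sphere}
Consider an $(R,D)$-chart of index $j\neq0$. Let $A$ be $\delta$-transverse on $[a,b]$ with $m$ sheets, where $\delta a>2D$ and $b\leq R$. Suppose that an equivariant map $\sigma\colon\mathbb S^{2d-1}\to\C^n$ satisfies, at every point,
$$\|fg\sigma-\sigma\|<\|A\sigma\|\qquad\mbox{and}\qquad Da\leq\|g\sigma\|\leq b/2 .$$
Then $m=|j|$.
\end{proposition}
\begin{proof}
Equivariant maps $\mathbb S^{2d-1}\to\C^d\setminus\{0\}$ are the sections of a bundle with $(2d-2)$-connected fibre over $\mathbb P^{d-1}$, a complex of dimension $2d-2$. So they are all homotopic to the inclusion. Thus $A\sigma$ has degree $1$ and, by the linear homotopy, so does $Afg\sigma$.

Put $s=Da$ and $N=\{y\in\R^{2d}:s\leq\|y\|\leq b/2\}\subset\Omega$. If $x\in X\cap B_R$ and $g(x)\in N$, then $a\leq\|x\|\leq b/2+2D\leq b$, and so $\|Ax\|>2D$. Therefore $(A,0)$ is $s$-good and, by Lemma \ref{count}, $Af$ has no zero on $N$. Since $g\sigma$ takes values in $N$, which deformation retracts to $S_s$, the degree of $Afg\sigma$ is a multiple of $\deg(Af,B_s,0)$. Hence $\deg(Af,B_s,0)=\pm1$ and $\deg(A,U_s,0)=\pm j$. Finally, $\deg(A,U_s,0)=m$, because $X\cap B_a\subset U_s\subset B_b$.
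\end{proof}

\section{Proofs of Theorems \ref{main theorem}, \ref{algebraic} and \ref{sharp}}\label{main}
We treat algebraic sets first. The following lemma is essentially due to Prill \cite{P} (see also \cite{FS23,S24}); we recall its proof.

\begin{lemma}\label{prill}
Let $V\subset\C^n$ be an algebraic cone of pure dimension $d$. If $V\cap S_1$ is $(2d-2)$-connected, then $V$ is a linear subspace.
\end{lemma}
\begin{proof}
By the Gysin sequence of the circle bundle $V\cap S_1\to\mathbb P(V)$, the group $H^{2d-2}(\mathbb P(V);\Z)$ is generated by $\chi^{d-1}$, where $\chi$ is the hyperplane class. This group has a basis dual to the irreducible components of $\mathbb P(V)$, and the coordinates of $\chi^{d-1}$ are their degrees. So $\mathbb P(V)$ is irreducible of degree $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Since $X$ is not flat, $m\geq2$. Suppose that, along a sequence $R\to\infty$, there are $(R,D)$-charts with $D=o(R^{1/m})$; in particular, $D^2=o(R)$. We take $R$ large in this sequence. Put $V=C_\infty(X)$ and fix $A$ with $\ker A\cap V=\{0\}$, which is $\delta$-transverse on some $[a,\infty]$. On $\partial U_{R/2}$ we have $\|Ax\|\geq\delta R/(2D)>2D$, so $j\neq0$ by Lemma \ref{count}.

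For any fixed $K>0$, consider the star-shaped set
$$G=\{z\in\overline B_{R/2}:\dist(z,V)\leq KR^{1-1/m}\}.$$
By Corollary \ref{cone} and (\ref{near}),
\begin{equation}\label{onG}
\sup_{z\in G}\|fg(z)-z\|=o(R).
\end{equation}
Thus $f$ sends $g(G)$ into $B_{2R/3}$, while it sends $g(X\cap S_R)$ outside $B_{R-2D}$. These two sets are therefore disjoint, and $g(G)\subset\Omega$ by connectedness.

\medskip
\noindent{\it Claim. $V$ is a linear subspace.}
\medskip

The compact semialgebraic set $\Lambda=V\cap S_1$ is a retract of a neighbourhood in $S_1$. So there are an open real cone $W\subset\C^n\setminus\{0\}$ containing $V\setminus\{0\}$ and a continuous map $\pi\colon W\to\Lambda$ with $\pi(v)=v/\|v\|$ on $V\setminus\{0\}$. For some $\kappa>0$, $W$ contains the ball of radius $\kappa\|x\|$ about each sufficiently large $x\in X\cup V$. By Lemma \ref{count}, if $y\in\Omega\setminus B_{R/4}$, then $f(y)$ is within $2D$ of a point $x\in X$ with $\|x\|\geq R/(4D)$. Since $D^2=o(R)$, it follows that $f(\Omega\setminus B_{R/4})\subset W$.

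Let $\xi\colon\mathbb S^i\to\Lambda$ be continuous, with $0\leq i\leq2d-2$, and put $\xi_R=\frac R2\xi$. By (\ref{onG}), $g\xi_R$ avoids $B_{R/4}$, and $\pi fg\xi_R$ is homotopic to $\pi\xi_R=\xi$. Since $\xi_R$ contracts in $G$, the map $g\xi_R$ extends to a map of an $(i+1)$-disc into $\Omega$. As $i+1<2d$, we may perturb this extension so that it misses $0$, and then push it radially into $\Omega\setminus B_{R/4}$. Applying $\pi f$, we see that $\xi$ is null-homotopic. The claim follows from Lemma \ref{prill}.

\medskip
Choose unitary coordinates $(w,u)\in\C^d\times\C^{n-d}$ with $V=\{u=0\}$, and now take $A(w,u)=w$. For a coordinate function $\ell$ of $u$, write
$$Q(w,\zeta)=\prod_{k=1}^m\big(\zeta-\ell(x_k(w))\big)=\zeta^m+\sum_{k=1}^mc_k(w)\zeta^{m-k}.$$
The entire function $c_k$ is $o(\|w\|^k)$, so it is a polynomial of degree less than $k$. In particular, $\|u\|=O((1+\|w\|)^{1-1/m})$ on $X$. If all the $c_k$ were constant for every $\ell$, then $u$ would take finitely many values on $X$, and $X$ would be flat. So we can fix $\ell$ such that
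$$\beta=\max_k\frac{\deg c_k}{k}\geq\frac1m .$$
The polynomials $R^{-m\beta}Q(Rw,R^\beta\zeta)$ converge to a polynomial $Q_0(w,\zeta)\not\equiv\zeta^m$, monic in $\zeta$, in which the coefficient of $\zeta^{m-1}$ is zero. Choose $w_0$ with $\|w_0\|\leq\frac14$ and $Q_0(w_0,\zeta)\not\equiv\zeta^m$. The roots of $Q_0(w_0,\cdot)$ have sum zero and are not all zero, so they are not all equal. Let $5\varepsilon$ be the least distance between distinct roots.

By continuity of roots, there is $\varepsilon'>0$ such that, for large $R$, the number $R^{-\beta}\ell(x)$ is within $\varepsilon$ of a root of $Q_0(w_0,\cdot)$ whenever $x\in X$ and $\|Ax-Rw_0\|\leq\varepsilon'R$. Moreover, two points $x,x'\in X\cap A^{-1}(Rw_0)$ correspond to different roots. For a suitable $K$, the segment $[x,x']$ lies in $G$. By Lemma \ref{count} and (\ref{onG}), each point $z$ of the path $fg([x,x'])$ is within $2D$ of some $x''\in X$ with $\|Ax''-Rw_0\|=o(R)$. Since $D=o(R^\beta)$, the number $R^{-\beta}\ell(z)$ stays in the union of the disjoint discs of radius $2\varepsilon$ about the roots. But it starts and ends in different discs, which is a contradiction.
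\end{proof}

The examples showing the sharpness of our rates come from the next lemma.

\begin{lemma}\label{curve}
Let $F\colon\C\to\C^3$ be holomorphic, with $F^{-1}(0)=\{0\}$ and $F'(0)\neq0$. Suppose that there are a constant $K$ and nondecreasing functions $k,L\geq1$ of $|t|$ such that, for all $|s|\leq|t|$,
\begin{enumerate}
\item[a)] $\|tF'(t)\|\leq Kk\|F(t)\|$ and ${\rm Re}\langle tF'(t),F(t)\rangle\geq K^{-1}k\|F(t)\|^2$;
\item[b)] $\|F(t)\|\,|t-s|\leq L\,|t|\,\|F(t)-F(s)\|$.
\end{enumerate}
Then $F$ is a proper embedding, and $h(F(t))=\|F(t)\|\,t/|t|$, $h(0)=0$, defines a norm-preserving homeomorphism $h\colon F(\C)\to\C$. On $\overline B_R$, the maps $h$ and $h^{-1}$ have Lipschitz constants $O(L)$ and $O(k)$ respectively, where $k$ and $L$ are evaluated at $\max\{|t|:\|F(t)\|\leq R\}$.
\end{lemma}
\begin{proof}
By b), $F$ is injective and
$$|h(F(t))-h(F(s))|\leq\|F(t)-F(s)\|+2\|F(t)\|\frac{|t-s|}{|t|}\leq3L\|F(t)-F(s)\| .$$
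Write $t=e^{\xi+i\vartheta}$ and $\psi=\log\|F\|$, so that $hF=e^{\psi+i\vartheta}$. By a), $\psi_\xi\geq k/K$ and $|\psi_\vartheta|\leq Kk$. Hence $F$ is a proper immersion, $hF$ is bijective, and $|d\xi|=O(|d\psi|+|d\vartheta|)$. Therefore $\|dF\|\leq Kk\,e^\psi(|d\xi|+|d\vartheta|)=O(k)\,|d(hF)|$. Integrating along segments, we obtain the bound for $h^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Both sets have the form $F(\C)\times\C^{d-1}$, with $F$ as in Lemma \ref{curve}. The homeomorphism is $h\times{\rm id}$, whose distortion on $\overline B_R$ is $O(kL)$.

1) Take $F(t)=(t,t^{m-1},t^m)$, which parametrizes a curve of degree $m$. Condition a) holds with $k=1$ and $K=m$. The first coordinate and the identity
$$t^{m-1}(t-s)=(t^m-s^m)-s(t^{m-1}-s^{m-1})$$
give b) with $L=O(1+|t|)$. Finally, $|t|\leq R^{1/m}$ when $\|F(t)\|\leq R$.

2) Let $q$ be a large real number and $\mu_l(t)=q^{-l^2}t^l$. Index the standard basis $e_l$ of $\C^3$, and the coordinates, by integers modulo $3$, and take the partial theta series
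$$F(t)=\sum_{l\geq1}\mu_l(t)\,e_l .$$
The constants implied in the terms $O(1/q)$ below are absolute. We shall use the identity
\begin{equation}\label{theta}
\mu_{l+i}(t)/\mu_l(t)=q^{-i^2}(t/q^{2l})^i .
\end{equation}
Given $t\neq0$, let $k\geq1$ be the least integer with $|t|<q^{2k+2}$. By (\ref{theta}), $|\mu_{k+1+i}|\leq q^{-i^2}|\mu_{k+1}|$ for $i\geq1$, and $|\mu_{k-i}|\leq q^{-i^2}|\mu_k|$ for $1\leq i<k$. Hence
\begin{align*}
F&=\mu_ke_k+\mu_{k+1}e_{k+1}+O(1/q)\|F\|,\\
tF'&=k\mu_ke_k+(k+1)\mu_{k+1}e_{k+1}+O(1/q)\,k\|F\| .
\end{align*}
This shows that $F(t)\neq0$ and gives a) with $K=3$. It also gives $\|F\|^2=(1+O(1/q))\sum_l|\mu_l|^2$. So $\|F(s)\|\leq\frac12\|F(t)\|$ when $|s|\leq|t|/4$, and b) holds with $L=4$ for such $s$.

Consider now the annulus $|t|/4\leq|s|\leq2|t|$. If $\varphi(s)=s(1+O(1/q))$ is holomorphic there, the maximum principle, applied to $\frac{\varphi(s)-\varphi(t)}{s-t}-1$, gives $|t-s|\leq2|\varphi(t)-\varphi(s)|$. If $|t|<q^2$, this applies to $\varphi=qF_1$, and b) follows because $\|F(t)\|\leq|t|$. If $|t|\geq q^2$, then $q^{2k}\leq|t|$. For $l\in\{k,k+1\}$ and $i$ a nonzero multiple of $3$, the ratio (\ref{theta}) has modulus at most $(4/q)^{|i|}$ on the annulus, so $F_l=\mu_l(1+O(1/q))$ there. We may thus take $\varphi=q^{2k+1}Q$, where $Q=F_{k+1}/F_k$, and we get
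$$|t-s|\leq2q|t|\,|Q(t)-Q(s)|\leq2q|t|\,\frac{(1+|Q(s)|)\,\|F(t)-F(s)\|}{|F_k(t)|}.$$
For $|s|\leq|t|$ we have $|Q(s)|\leq2q$, and $\|F(t)\|\leq2q|F_k(t)|$. So b) holds in all cases with $L=12q^3$.

If $|t|\geq q^2$, then $\|F(t)\|\geq\frac12q^{k^2}$. Hence $k=O(\sqrt{\log R})$ when $\|F(t)\|\leq R$, as required. The set $Z=F(\C)\times\C^{d-1}$ is connected and spans $\C^{d+2}$, so it is not flat. By Theorem \ref{algebraic}, it is not algebraic.
\end{proof}

Let $\iota(x)=x/\|x\|^2$. In \cite{S24}, $X$ is called \emph{$\alpha$-H\"older} (resp.\ \emph{log-Lipschitz}) \emph{smooth at infinity} if the germ of $\iota(X\setminus\{0\})\cup\{0\}$ at $0$ is homeomorphic to a Euclidean germ by a map $H$ such that $H$ and $H^{-1}$ have modulus of continuity $O(s^\alpha)$ (resp.\ $O(s|\log s|)$).

\begin{corollary}
If $X$ is algebraic of degree $m$ and is $\alpha$-H\"older smooth at infinity, where $\frac1\alpha-\alpha<\frac1{4m}$, then $X$ is an affine subspace.
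\end{corollary}
\begin{proof}
We may assume that $H(0)=0$; the target has dimension $2d$. Put $\phi=\iota H\iota$. For large $x,x'\in X$, with $u=\iota(x)$ and $u'=\iota(x')$, we have
$$\frac{\|\phi(x)-\phi(x')\|}{\|x-x'\|}=\frac{\|H(u)-H(u')\|}{\|u-u'\|}\cdot\frac{\|u\|}{\|H(u)\|}\cdot\frac{\|u'\|}{\|H(u')\|}.$$
If $x,x'\in\overline B_R$ and $\|x-x'\|\geq1$, then $\|u-u'\|\geq R^{-2}$ and $\|u\|,\|u'\|\geq R^{-1}$. So, with $\kappa=\frac1\alpha-\alpha$, the three quotients on the right vary by factors $O(R^{2\kappa})$, $O(R^\kappa)$ and $O(R^\kappa)$. By Remark \ref{rescale} and Theorem \ref{algebraic}, $X$ is flat. It has one component, since punctured balls in $\R^{2d}$ are connected.
\end{proof}

\begin{remark}
The transcendental set $Z$ is log-Lipschitz smooth at infinity, and hence $\alpha$-H\"older smooth at infinity for all $\alpha<1$. Indeed, $\phi=h\times{\rm id}$ preserves norms, so conjugation by $\iota$ does not change the quotient $\|\phi(x)-\phi(x')\|/\|x-x'\|$. This quotient is bounded above. For $\|x\|\geq\|x'\|\geq2$ it is at least a constant times $(\log\|x'\|)^{-1/2}$: this was proved above if $\|x\|\leq2\|x'\|$, and otherwise the quotient is at least $\frac13$. Thus $\iota\phi\iota$ is Lipschitz, and its inverse has modulus of continuity $O(s|\log s|^{1/2})$.
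\end{remark}

It remains to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main theorem}]
By Theorem \ref{algebraic}, it is enough to show that $X$ is algebraic. For each large integer $T$, choose an $(e^{6T},D)$-chart with $D=2D_X(e^{6T})$; note that $D=o(\sqrt T)$. By Proposition \ref{density} and Lemma \ref{divides}, for large $T$ the indices are nonzero and each one divides the preceding one. So their absolute values are bounded by some $J$, and Proposition \ref{density} gives
\begin{equation}\label{growth}
\theta(e^{3T})\leq CJD^{2d-1}.
\end{equation}
Put $\delta=1/T$.

\medskip
\noindent{\it Claim. For arbitrarily large $T$, with probability at least $\frac12$, the map $A$ is $\delta$-transverse with at most $J$ sheets on some interval $[a,b]\subset[e^T,e^{2T}]$.}
\medskip

For such an $A$, each fibre meets $X\cap B_{\delta e^T}$ in at most $J$ points. So the Claim and Lemma \ref{volume} give $\theta(e^T/T)\leq CJ$ for arbitrarily large $T$. Then $\theta$ is bounded, and $X$ is algebraic by the Stoll--Bishop theorem. We prove the Claim in two cases.

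\bigskip
\noindent 1) Case $d\geq2$. By Lemma \ref{bad} and (\ref{growth}), the expected number of integers $i\in[T,2T)$ for which $A$ is not $\delta$-transverse on $[e^i,e^{i+1}]$ is at most $CJD^{2d-1}$. Put $M=C_1JD^{2d-1}$, with $C_1=C_1(n)$ large. By Markov's inequality and Proposition \ref{density}, with probability at least $\frac12$ there are at most $M$ such integers and $A$ has at most $M$ zeros in $X\cap B_{e^{3T}}$, counted with multiplicity. Fix such an $A$; all the estimates below are uniform in $A$. Our hypothesis says that
$$M^2\log T=o(T).$$
Some run of at least $(T-M)/(M+1)$ consecutive integers contains no exceptional one. So $A$ is $\delta$-transverse, with $m\leq M$ sheets, on an interval
$$[a,b]=[\rho e^{-\tau},\rho e^{\tau}]\subset[e^T,e^{2T}],\qquad\tau=T/(8M).$$
Since $\tau/m\geq T/(8M^2)$, the numbers $e^{\tau/m}$ and $e^\tau$ grow faster than any power of $T$. Put $p=2d+2$. For large $T$, Proposition \ref{invariance} yields
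\begin{equation}\label{rotate}
\dist(\lambda x,X)\leq\rho T^{-p}\quad\mbox{if }\ x\in X,\ \ \rho T^{-p}\leq\|x\|\leq\rho T^p,\ \ |\lambda|=1 .
\end{equation}

For $1\leq k\leq d$, put $\alpha_k=\rho T^{-k}$, $\beta_k=\rho T^k$, $\eta_k=\rho T^{k-p}\geq1$ and
$$E_k=\{z\in\C^n:\alpha_k\leq\|z\|\leq\beta_k,\ \dist(z,X)\leq\eta_k\}.$$
Note that $\eta_k\leq\alpha_kT^{-2}$. By (\ref{near}),
\begin{equation}\label{onE}
\|fg(z)-z\|\leq4D\eta_k\quad\mbox{and}\quad\alpha_k/2\leq\|g(z)\|\leq D\beta_k\qquad\mbox{for }z\in E_k .
\end{equation}
We construct equivariant maps $\sigma_k\colon\mathbb S^{2k-1}\to E_k$ by induction. The component of $X$ through $0$ is unbounded, so there is $x_0\in X\cap S_\rho$. By (\ref{rotate}), we can take $\sigma_1(\lambda)=\lambda x_0$.

Suppose that $\sigma_k$ is given and $k<d$. The map $g\sigma_k$ takes values in the shell $\alpha_k/2\leq\|y\|\leq D\beta_k$, which lies in $\Omega$ and is $(2d-2)$-connected. So it extends to a map of a $2k$-disc into this shell. Compose the extension with $f$ and attach the linear homotopy from $fg\sigma_k$ to $\sigma_k$. We obtain an extension $H$ of $\sigma_k$ to the closed unit ball of $\C^k$ which, by Lemma \ref{count} and (\ref{onE}), satisfies
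$$\frac{\alpha_k}{4D}\leq\|H\|\leq2D\beta_k,\qquad\dist(H,X)\leq5D\eta_k .$$
A point of $X$ nearest to a value of $H$ has norm between $\alpha_k/(8D)$ and $3D\beta_k$, so (\ref{rotate}) applies to it. Hence, for $|\lambda|=1$, we have $\dist(\lambda H,X)\leq6D\eta_k\leq\eta_{k+1}$, and $\lambda H$ takes values in $E_{k+1}$. Define
$$\sigma_{k+1}\big(z,\lambda\sqrt{1-\|z\|^2}\big)=\lambda H(\bar\lambda z),\qquad z\in\C^k,\ \|z\|\leq1,\ |\lambda|=1 .$$
For $\|z\|=1$ the right side equals $\sigma_k(z)$, whatever $\lambda$ is. So $\sigma_{k+1}$ is well defined and continuous, and it is clearly equivariant.

Comparing $z\in E_d$ with a nearest point of $X$, we get
$$\|Az\|\geq\delta(\alpha_d-\eta_d)-\eta_d\geq(T-2)\eta_d>4D\eta_d .$$
Moreover, $Da\leq\alpha_d/2$, $D\beta_d\leq b/2$ and $\delta a>2D$. In view of (\ref{onE}), Proposition \ref{sphere} applies to $\sigma_d$ and gives $m=|j|\leq J$.

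\bigskip
\noindent 2) Case $d=1$. By (\ref{growth}), $\Theta:=\theta(e^T)\leq\sqrt T$ for large $T$. Hence $\theta(e^{2T})\leq2\Theta$ for arbitrarily large $T$, since otherwise $\theta(e^T)$ would grow at least linearly along a sequence $T=2^iT_0$. Take such a $T$, and put $L=\lfloor T^{1/4}\rfloor$. There is an interval $[i_0,i_0+5L]\subset[T,2T]$, with $i_0\in\Z$, on which $t\mapsto\theta(e^t)$ increases by at most $10L\Theta/T$. Summing the bounds of Lemma \ref{bad}, we see that $A$ is $\delta$-transverse on
$$[a,b]=[e^{i_0+L},e^{i_0+4L}]$$
except with probability at most $CL\Theta/T=o(1)$.

By the monotonicity and coarea formulas and Sard's theorem, there is $\rho\in[e^{i_0+2L},e^{i_0+3L}]$ such that $S_\rho$ meets $X$ only at regular points and transversally, and $\Sigma=X\cap S_\rho$ satisfies
$$\frac1\rho\int_\Sigma\nu^2\,d\HH^1\leq\frac{20\,\Theta}{T}.$$
By the divergence theorem, $2\HH^2(X\cap B_\rho)=\int_\Sigma\|x^\top\|\,d\HH^1$, so $\HH^1(\Sigma)\geq2\rho\,\Theta$. Thus the mean of $\nu$ over $\Sigma$ is at most $\sqrt{10/T}$. The vector field $i\rho\,x^\top/\|x^\top\|$ is tangent to $\Sigma$ and has constant length, so its flow preserves $\HH^1$. Hence some orbit $\gamma$ satisfies
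$$\int_0^{2\pi}\nu(\gamma(\vartheta))\,d\vartheta\leq2\pi\sqrt{10/T}.$$
Put $x_0=\gamma(0)$. Since $\|\gamma'-i\gamma\|\leq2\rho\,\nu(\gamma)$, integration of $(e^{-i\vartheta}\gamma)'$ gives $\|\gamma(\vartheta)-e^{i\vartheta}x_0\|\leq C\rho/\sqrt T$ on $[0,2\pi]$. By (\ref{near}), the equivariant circle $\sigma(\lambda)=\lambda x_0$ satisfies
$$\|fg\sigma-\sigma\|\leq CD\rho/\sqrt T=o(\rho).$$
In particular, $Da\leq\rho/2\leq\|g\sigma\|\leq D\rho\leq b/2$. The point $x_0$ does not depend on $A$, so (\ref{small ball}) shows that $|A\sigma|=|Ax_0|>\max\|fg\sigma-\sigma\|$ except with probability $o(1)$. Therefore Proposition \ref{sphere} applies with probability $1-o(1)$, and then $A$ has $|j|\leq J$ sheets. This proves the Claim and the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} F. Bernard and A. Rangachev, {\it H\"older continuity of meromorphic functions and equisingularity}, arXiv:2611.27974.
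\bibitem{BFLS} L. Birbrair, A. Fernandes, D. T. L\^e and J. E. Sampaio, {\it Lipschitz regular complex algebraic sets are smooth}, Proc. Amer. Math. Soc. 144 (2016), 983--987.
\bibitem{B} E. Bishop, {\it Conditions for the analyticity of certain sets}, Michigan Math. J. 11 (1964), 289--304.
\bibitem{BH} A. Borel and A. Haefliger, {\it La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961), 461--513.
\bibitem{Ch} E. M. Chirka, {\it Complex analytic sets}, Kluwer, Dordrecht, 1989.
\bibitem{F} H. Federer, {\it Geometric measure theory}, Springer, New York, 1969.
\bibitem{FS20} A. Fernandes and J. E. Sampaio, {\it On Lipschitz rigidity of complex analytic sets}, J. Geom. Anal. 30 (2020), 706--718; arXiv:1705.03085.
\bibitem{FS23} A. Fernandes and J. E. Sampaio, {\it On characterization of smoothness of complex analytic sets}, arXiv:2110.08199.
\bibitem{FS26} A. Fernandes and J. E. Sampaio, {\it Rigidity of complex algebraic sets with small distortion}, arXiv:2610.26635.
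\bibitem{HNNV} A. V. Q. Huynh, M. B. Nguyen, N. X. V. Nguyen and M. Q. Vu, {\it Bi-H\"older invariants in o-minimal structures}, arXiv:2511.18402.
\bibitem{P} D. Prill, {\it Cones in complex affine space are topologically singular}, Proc. Amer. Math. Soc. 18 (1967), 178--182.
\bibitem{S16} J. E. Sampaio, {\it Bi-Lipschitz homeomorphic subanalytic sets have bi-Lipschitz homeomorphic tangent cones}, Selecta Math. (N.S.) 22 (2016), 553--559.
\bibitem{S23} J. E. Sampaio, {\it On Lipschitz geometry at infinity of complex analytic sets}, arXiv:2207.07692.
\bibitem{S24} J. E. Sampaio, {\it Log-Lipschitz regularity and H\"older regularity imply smoothness for complex analytic sets}, J. Eur. Math. Soc., doi:10.4171/JEMS/1721; arXiv:2404.06943.
\bibitem{Si} L. Simon, {\it Lectures on geometric measure theory}, Australian National University, Canberra, 1983.
\bibitem{St} W. Stoll, {\it The growth of the area of a transcendental analytic set. I, II}, Math. Ann. 156 (1964), 47--78 and 144--170.
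\end{thebibliography}

\end{document}
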